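# Fair Sharing in Networks as a Strong Perfect Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiadis, Iosifidis and Tassiulas studied networks in which every node gives its spare resource to the neighbor with the smallest sharing ratio. For bounded i.i.d. generation with known means, they proved that this policy converges to the max-min fair market equilibrium and that no coalition gains by leaving the network. We strengthen this theorem in two directions. First, convergence holds for every generation sequence with positive time averages, known or unknown, with a finite-time error bound that is sharp up to an absolute constant. Second, although a single node can exploit the policy, a local modification of it is a pathwise strong perfect equilibrium. After any history, no coalition can raise the long-run payoff of one member without lowering that of another, even if it stays in the network, hoards resource and knows the future. In the original stochastic model, the modification becomes inactive after finitely many slots. A four-node network shows that three natural further strengthenings are impossible.

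## 1. Introduction

### 1.1. Motivation

In a sharing economy network, agents on a graph pass spare resource to their neighbors, and no money changes hands. Georgiadis, Iosifidis and Tassiulas (2017), henceforth GIT, proposed the policy $\pi^*$ that always serves the neighbor who has received the least relative to its endowment. Their Theorem 1 states that $\pi^*$ is lexicographically optimal, converges to the sharing equilibrium and is coalitionally stable. Two issues remain.

- *Dependence on the generation process.* The proof uses independence and boundedness, and gives no error bound. Real supplies can be periodic, correlated or bursty.
- *Deviations inside the network.* The stability notion of GIT considers a coalition that cuts all ties with the other nodes. A coalition may do better by staying and manipulating the ratios to which the others react. We show that even a single node can profit from $\pi^*$ in this way.

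### 1.2. Methodology and Contributions

All our arguments apply to one generation sequence at a time.

**(i)** We construct a policy $\pi^\dagger$ that uses one-hop information and no knowledge of the endowments. It reaches the fair allocation after any history, and no coalition can profitably deviate from it (Theorem 1). It chooses recipients by their sharing ratios and regulates only the timing of the gifts.

**(ii)** We prove the conclusions of GIT for $\pi^*$ itself, and for its version with unknown endowments, assuming only that positive time averages exist. The error bound has the optimal dependence on the network size and on the fluctuations of the supply (Theorem 2).

**(iii)** We show that $\pi^*$ is not a Nash equilibrium. We also show that no local policy can improve Theorem 1 by dispensing with verified ratios, by deterring lotteries, or by excluding gains at all times (Theorem 3).

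Section 2 sets up the model and Section 3 states the positive results. Section 4 gives the examples, Section 5 discusses earlier work and Section 6 concludes. The proofs are in the Appendix.

## 2. Model and Problem Statement

### 2.1. Notation and Model

Let $(\mathcal N,\mathcal E)$ be a connected undirected graph with $N\ge2$ nodes, and let $\mathcal N_i$ be the set of neighbors of $i$. In slot $t=1,2,\dots$, node $i$ generates $D_i(t)\ge0$. Write $S_i(t)$, $G_i(t)$ and $R_i(t)$ for the totals it has generated, given and received in the first $t$ slots.

As in GIT, transfers take place between neighbors and must satisfy $G_i(t)\le S_i(t)$. Thus a node may store its own resource. The *payoff* of node $i$ is $\liminf_t R_i(t)/t$. Our only assumption on generation is

$$\lim_{t\to\infty}S_i(t)/t=D_i\in(0,\infty),\qquad i\in\mathcal N. \tag{A}$$

It holds almost surely, for example, for stationary ergodic processes with finite positive means.

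The *sharing ratio* of node $i$ is $\sigma_i(t)=R_i(t)/G_i(t)$, with $\sigma_i(t)=\infty$ if $G_i(t)=0$. We assume that nodes observe the true ratios of their neighbors. GIT likewise take the announced ratios to be true, and Theorem 3 shows that some such assumption is necessary. Generation is private, and all other messages may be false.

A *flow* is a family $d_{ij}\ge0$, $j\in\mathcal N_i$. We write $g_i=\sum_jd_{ij}$ and $r_i=\sum_jd_{ji}$.

### 2.2. Operating Frameworks

#### 2.2.1. Fairness and Competitive Frameworks

Let $w$ be a positive vector. A flow is *lex-optimal for $w$* if, among flows with $g\le w$, it lexicographically maximizes the increasing rearrangement of $(r_i/w_i)_i$. Such a flow $d^w$ exists by compactness, and its received vector $r^w$ is unique (see Lemma 2). Put

$$\rho_i^w=\frac{r_i^w}{w_i},\qquad \kappa(w)=\frac{\sum_ir_i^w}{\min_ir_i^w}.$$

For $w=D$ we write $d^*,r^*,\rho^*$. Note that $\kappa=N$ when all nodes receive the same amount.

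Under (A), any payoff vector is dominated by the received vector of a limit of time-averaged flows, and this limit has $g\le D$. Hence a policy with $R(t)/t\to r^*$ is lexicographically optimal. By Theorem 4 of GIT, $\rho^*$ is also the vector of equilibrium sharing ratios. Convergence to $r^*$ therefore meets the objectives of both frameworks.

#### 2.2.2. Coalitional Framework

A *deviation* of a coalition $\mathcal C\subseteq\mathcal N$ is any sequence of feasible transfers and arbitrary messages by its members. It may depend on the entire past and future generation of all nodes. The remaining nodes follow the policy and are called *compliant*.

**Definition 1.** A policy is a *pathwise strong perfect equilibrium* if the following holds for every generation sequence satisfying (A) and after every finite history. Compared with all nodes following the policy, no deviation of any coalition weakly increases the payoffs of all its members and strictly increases one of them.

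Leaving the network is one possible deviation, so this implies the strong stability of GIT. For a single node, it says that following the policy is optimal on every sample path.

## 3. A Policy That Withstands All Coalitions

Under $\pi^*$, node $i$ gives $D_i(t)$ to neighbors $j$ minimizing $R_j(t-1)/D_j$. Let $\bar\pi$ be the version that minimizes $\sigma_j(t-1)$ instead, and so needs no knowledge of $D$. GIT mention this version without proof. Ties may be resolved arbitrarily.

The policy $\pi^\dagger$ adds three devices to $\bar\pi$.

*A plan.* Set $A_i(1)=S_i(1)$. For $k\ge1$ and $2^{k-1}<n\le2^k$, let $A_i(n)$ be the point of
$$\left[A_i(2^{k-1})-1/k,\ A_i(2^{k-1})+1/k\right]$$
nearest to $S_i(n)/n$. Put $P_i(n)=nA_i(n)$ and $P_i(0)=0$.

*A counter.* Node $i$ keeps an integer $n_i$, initially $0$, that records its progress through the plan. It reports $n_i$ to its neighbors in every slot. A missing or invalid report is read as $0$.

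*An audit.* Season $k\ge1$ consists of the slots $k!<t\le(k+1)!$. Those with $t>2\cdot k!$ are *audited*. The tolerance is $\epsilon(n)=1/\sqrt{\log_2(n+2)}$.

> **Algorithm 1 (policy $\pi^\dagger$).** In slot $t$, a suspended node gives nothing and keeps its counter. Every other node $i$ acts as follows.
>
> 1. Find the largest integer $n\le t$ such that $P_i(n)\le S_i(t)$ and $n\le n_j+2$ for all $j\in\mathcal N_i\cup\{i\}$, using the counters reported in slot $t-1$.
> 2. If $n>n_i$, set $n_i=n$ and give $(P_i(n)-G_i(t-1))^+$ to neighbors with the smallest $\sigma_j(t-1)$.
> 3. If the slot is audited, check at its end that
> $$R_i(t)R_j(t)\ge(1-\epsilon(n_i))\,G_i(t)G_j(t)\quad\text{for all }j\in\mathcal N_i. \tag{1}$$
> If the check fails, become suspended for the rest of the season.

Test (1) requires only the ratios $\sigma_i$ and $\sigma_j$. A finite history of length $t_0$ may leave arbitrary feasible transfers, arbitrary counters in $\{0,\dots,t_0\}$ and arbitrary suspensions for the current season.

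A set $\mathcal X$ of slots has *logarithmic density zero* if $\sum_{t\in\mathcal X,\,t\le T}1/t=o(\log T)$. We can now state the main result.

**Theorem 1.** *Assume (A), and start from any finite history.*

1. *If all nodes follow $\pi^\dagger$, then $R(t)/t\to r^*$ and $\sigma(t)\to\rho^*$.*
2. *For every deviation of every coalition $\mathcal C$, there is a set $\mathcal X$ of logarithmic density zero with the following property. If $r$ is a limit point of $R(t)/t$ as $t\to\infty$ outside $\mathcal X$, and $r_i\ge r_i^*$ for all $i\in\mathcal C$, then $r_i\le r_i^*$ for all $i\in\mathcal N$. Consequently, $\pi^\dagger$ is a pathwise strong perfect equilibrium.*
3. *If all nodes follow $\pi^\dagger$ and $S_i(t)/t-D_i=o(1/\log t)$ for all $i$, then from some slot on every node gives exactly as prescribed by $\bar\pi$.*

By the law of the iterated logarithm, the condition in part 3 holds almost surely for i.i.d. generation with finite variance. This includes the model of GIT.

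For the unmodified policies we have explicit bounds. Let
$$\Delta(t)=\max_{i}\ \max_{0\le s\le t}\left|S_i(s)/D_i-s\right|.$$
Assumption (A) is equivalent to $\Delta(t)=o(t)$.

**Theorem 2.** *Let $\kappa=\kappa(D)$. For every generation sequence and every $t$,*
$$\max_i\left|\frac{R_i(t)}{r_i^*}-t\right|\le\begin{cases}\kappa\,(1+3\Delta(t))&\text{under }\pi^*,\\[2pt] 96\,\kappa\,(1+\Delta(t))&\text{under }\bar\pi.\end{cases}$$
*In particular, both policies satisfy $R(t)/t\to r^*$ under (A).*

*Conversely, for all integers $N\ge3$ and $m\ge1$, there is an instance with $\kappa=N$ and $1+\sup_t\Delta(t)=m$, and a rule for ties, such that under both policies the left side is at least $Nm/6$ infinitely often.*

Thus $R(t)/t-r^*=O(1/t)$ for periodic supply. For i.i.d. supply with finite variance, Doob's inequality gives a root mean square error of $O(t^{-1/2})$. The existence of time averages cannot be dropped, since $R_1=S_2$ in a two-node network.

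The proofs rest on three ingredients. A condition on single links certifies that no coalition has gained. Serving the smallest ratio tracks the equilibrium whenever the nodes give at a common pace. Finally, the plan makes this tracking accurate enough to pass the audits.

### 3.1. A Local Certificate

The first lemma is known (Wu and Zhang 2007; GIT, Theorems 3 and 4). We include a short proof for completeness.

**Lemma 1.** *A lex-optimal flow for $w$ has $g=w$. Moreover, $\rho_i^w\rho_j^w\ge1$ on every link, with equality if $d_{ij}^w>0$.*

**Lemma 2.** *Let $\mathcal C\subseteq\mathcal N$, and let $d$ be a flow such that:*

- *(a) $g_i=\tau_iD_i$ for $i\notin\mathcal C$, where $\tau_i\in[0,1]$ and $\tau_i=\tau_j$ for adjacent $i,j\notin\mathcal C$;*
- *(b) $r_ir_j\ge g_ig_j$ on every link with an endpoint outside $\mathcal C$;*
- *(c) $g_i\le D_i$ and $r_i\ge r_i^*$ for $i\in\mathcal C$.*

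*Then $r_i\le r_i^*$ for all $i\in\mathcal N$. In particular, a flow with $g=D$ and $r_ir_j\ge D_iD_j$ on all links has $r=r^*$.*

The audit enforces (b). The counters enforce (a), so a coalition cannot silence a competitor while continuing to be served by that competitor's compliant neighbors.

### 3.2. Tracking the Equilibrium

Fix weights $\mu_i\ge1$ with sum $\kappa$. For $z\in\mathbb R^N$ and $V\subseteq\mathcal N$, put $\mu(V)=\sum_{i\in V}\mu_i$ and $Z(V)=\sum_{i\in V}\mu_iz_i$. For $b,\eta\ge0$, a *$(b,\eta)$-move* replaces $z$ by $z'$, where

$$\mu_iz_i'=\mu_iz_i+\sum_kf_{ki}-\sum_kf_{ik},\qquad f\ge0,\qquad\sum_if_{ki}\le b\mu_k,$$

and $f_{ki}>0$ only if $z_i\le z_k+\eta$.

**Lemma 3.** *Suppose that $Z(U)\le\Phi(\mu(U))$ for all $U\subseteq\mathcal N$. Let $V\ne\emptyset$ and $v=\mu(V)$. If*
$$\frac{\Phi(v)-\Phi(v-a)}a-\frac{\Phi(v+m)-\Phi(v)}m\ge\eta+b(a+m) \tag{2}$$
*whenever $1\le a\le v$ and $1\le m\le\kappa-v$, then $Z'(V)\le\Phi(v)$ after any $(b,\eta)$-move.*

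*In particular, for $c\ge b+\eta/2$, such moves preserve the property*
$$Z(\mathcal N)=0,\qquad Z(V)\le c\,\mu(V)(\kappa-\mu(V))\quad\text{for all }V, \tag{3}$$
*and this property implies $|z_i|\le c(\kappa-1)$ for all $i$.*

**Lemma 4.** *Let $w>0$ and $\Delta>0$. Let $\theta(s)$, $t_0\le s\le t$, satisfy $0\le\theta(t_0)\le\Delta$ and $0\le\theta(s+1)-\theta(s)\le\Delta$. Suppose that*
$$|G_i(s)/w_i-\theta(s)|\le\Delta\qquad(i\in\mathcal N,\ t_0\le s\le t), \tag{4}$$
*and that in each slot $s\in(t_0,t]$ every node gives only to neighbors with the smallest $\sigma_j(s-1)$. Then*
$$|R_i(t)/r_i^w-\theta(t)|\le96\,\kappa(w)\,\Delta\qquad(i\in\mathcal N).$$

### 3.3. Properties of the Plan

The limit in (A) may be approached arbitrarily slowly, whereas the audit tolerance must be fixed in advance. The plan resolves this conflict, because it varies slowly at a rate that does not depend on the input.

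**Lemma 5.** *Assume (A). For each node $i$:*

- *(a) $A_i(n)\to D_i$;*
- *(b) $|P_i(m)-mA_i(n)|\le9n/\log_2n$ for $n\ge2$ and $0\le m\le n$;*
- *(c) if $S_i(n)/n-D_i=o(1/\log n)$, then $P_i(n)=S_i(n)$ for all large $n$.*

## 4. Examples and Discussion

Call a deterministic policy *local* if the transfers and messages of a node in slot $t$ are determined by:

- its own generation up to slot $t$;
- the transfers and messages on its links in earlier slots;
- the earlier totals $R_j,G_j$ of its neighbors.

The policy may depend on the graph, and different neighbors may be sent different messages. Call it *efficient* if $R(t)/t\to r^*$ whenever generation is positive and constant in time and all nodes comply. With a fixed rule for ties, $\pi^\dagger$ is local and efficient.

**Theorem 3.** *Consider a triangle on nodes $2,3,4$, with a leaf $1$ attached to node $2$. Let $D_i(t)=1$ for all $i,t$, so that $r^*=(1,1,1,1)$.*

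- *(a) Against $\pi^*$ or $\bar\pi$, node $2$ can obtain a payoff of at least $4/3$.*
- *(b) Against any efficient local policy that does not use the neighbors' totals, node $2$ can obtain at least $3/2$.*
- *(c) Against any efficient local policy, the coalition $\{2,3,4\}$ has a lottery over two deviations that gives each member an expected payoff greater than $1$.*
- *(d) Against any local policy satisfying part 1 of Theorem 1, this coalition can make $(1/2,3/2,1,1)$ a limit point of $R(t)/t$.*

By (a), the policy of GIT has to be modified. By (b), some verified information is needed even to deter a single node. By (c), the pathwise comparison in Definition 1 cannot be replaced by a comparison of expectations for coalitions. By (d), the exceptional set in Theorem 1 cannot be taken to be finite.

## 5. Literature Overview

### 5.1. Equilibrium and Incentives

Lexicographically optimal bases go back to Fujishige (1980). The structure of the sharing equilibrium is due to Wu and Zhang (2007) and to Georgiadis et al. (2015, 2017).

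The closest incentive result is that of Cheng et al. (2023). In the static mechanism that outputs the equilibrium, a single agent cannot gain by underreporting its endowment, deleting links, or both. Chandramouli and Sethuraman (2011) prove group strategyproofness for a related egalitarian rationing mechanism. Lemma 2 is in the spirit of these results. There, however, agents submit reports and the mechanism makes the allocation. In Theorem 1 the deviators control their own transfers over time.

### 5.2. Dynamic Sharing Algorithms

For constant supply, $\pi^*$ is the Frank–Wolfe method with step $1/t$ for minimizing $\sum_ir_i^2/D_i$. Harb et al. (2023) analyze this iteration on polymatroids and obtain an error of order $\sqrt{\log t/t}$. Harks (2026a,b) proves a robust perceptron cycling theorem and derives an $O(1/t)$ error on general polytopes, with an instance-dependent constant. The exponent for constant supply is therefore not new. Theorem 2 gives an explicit bound of optimal order for arbitrary supply, and it covers the nonlinear score $R_j/G_j$.

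Bounding the sums of the largest coordinates by a quadratic barrier is a technique from the carpool problem; see Ajtai et al. (1998), Coppersmith et al. (2011) and Bansal et al. (2026). Lemma 3 adapts it to weighted, simultaneous and inexact moves, and to other barriers.

### 5.3. Repeated Games

Definition 1 is a pathwise version of the strong perfect equilibrium of Rubinstein (1980). The audits resemble the review strategies of Radner (1985), and the spread of a stoppage resembles the contagion of Kandori (1992). The counters form a synchronizer in the sense of Awerbuch (1985).

Wolitzky (2015) shows that cut vertices limit what unverified messages can achieve in repeated games on networks. Theorem 3(b) uses this obstruction, through a deviation similar to the Sybil attacks studied by Cheng et al. (2022).

## 6. Concluding Remarks

The fair allocation can be reached without a statistical model of the supply. One-hop information also suffices to protect it against coalitions that remain in the network.

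The incentive guarantee uses the undiscounted payoff and the cumulative resource constraint of GIT. Suspensions under $\pi^\dagger$ can be long, and we have not optimized its transient. The best approximate guarantee for discounted payoffs remains open.

## Appendix

### A.1. Proof of Lemma 1

We omit the superscript $w$. Giving away unused resource improves the sorted ratio vector, so $g=w$. Shifting a small amount to a neighbor with a strictly smaller ratio also improves it. Hence, with $m_i=\min_{j\in\mathcal N_i}\rho_j$, we have $\rho_j=m_i$ whenever $d_{ij}>0$. All ratios are positive, since a neighbor of a node with ratio zero could give only to nodes with ratio zero.

Put $\lambda_i=\rho_im_i$. Since $m_j\le\rho_i$ on every link,
$$\sum_jw_j\lambda_j=\sum_{i,j}d_{ij}m_j\le\sum_{i,j}d_{ij}\rho_i=\sum_ir_i=\sum_iw_i$$
and
$$\sum_i\frac{w_i}{\lambda_i}=\sum_{i,j}\frac{d_{ij}}{\rho_i\rho_j}\le\sum_{i,j}\frac{d_{ij}}{m_j\rho_j}=\sum_j\frac{w_j}{m_j}=\sum_{j,k}\frac{d_{jk}}{\rho_k}=\sum_kw_k.$$
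Adding gives $\sum_iw_i(\lambda_i+1/\lambda_i-2)\le0$. Thus every $\lambda_i$ equals $1$, which is the claim. ∎

### A.2. Proof of Lemma 2

On a link inside $\mathcal C$, (c) and Lemma 1 give $r_ir_j\ge r_i^*r_j^*\ge D_iD_j\ge g_ig_j$. So the inequality in (b) holds on all links.

Call $i$ *active* if $r_i+g_i>0$, and then put $q_i=r_i/(r_i+g_i)$. For adjacent active nodes, $r_ir_j\ge g_ig_j$ is equivalent to $q_i+q_j\ge1$. Summing over active nodes,
$$\sum_{i,j}d_{ij}(q_i+q_j-1)=\sum_iq_i(g_i+r_i)-\sum_ir_i=0.$$
Hence $q_i+q_j=1$ whenever $d_{ij}>0$. By Lemma 1, the numbers $q_i^*=\rho_i^*/(1+\rho_i^*)$ satisfy $q_i^*+q_j^*\ge1$ on all links, with equality whenever $d_{ij}^*>0$.

Define
$$W=\{i:r_i>\rho_i^*g_i\},\qquad L=\{i:r_i<\rho_i^*g_i\}.$$
These are the active nodes with $q_i>q_i^*$ and $q_i<q_i^*$, respectively. By (c), $L$ is disjoint from $\mathcal C$. Set $\tau_i=1$ for $i\in\mathcal C$. We make two observations.

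- If $k\in W$ and $d_{jk}>0$, then $q_j=1-q_k<1-q_k^*\le q_j^*$. So $j\in L$.
- If $j\in L$ and $d_{jk}^*>0$, then $\tau_k\ge\tau_j>0$ by (a), and $k$ is active by (a) or (c). Also $q_k\ge1-q_j>1-q_j^*=q_k^*$. So $k\in W$.

Therefore
$$\sum_{k\in W}r_k\le\sum_{j\in L}g_j=\sum_{j\in L}\sum_k\tau_jd_{jk}^*\le\sum_{k\in W}\tau_kr_k^*.$$
Every $k\in W$ has $r_k\ge\tau_kr_k^*$. This follows from (c) if $k\in\mathcal C$, and from (a) and the definition of $W$ otherwise. Hence $r_k=\tau_kr_k^*\le r_k^*$ on $W$. Outside $W$ we have $r_k\le\rho_k^*g_k\le r_k^*$.

For the last statement, take $\mathcal C=\emptyset$ and use $\sum_ir_i=\sum_iD_i=\sum_ir_i^*$. The proof allows any choice of the lex-optimal flow $d^*$, so together with Lemma 1 it also shows that $r^*$ is unique. ∎

### A.3. Proof of Lemma 3

Choose $i\in V$ with the smallest $z_i$. Put
$$M=\{k\notin V:z_k\ge z_i-\eta\},\qquad a=\mu_i,\qquad m=\mu(M).$$
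Only nodes of $M$ can transfer into $V$ from outside, so $Z'(V)\le Z(V)+bm$. We may assume $M\ne\emptyset$.

Let $e=\Phi(v)-Z(V)$. The hypothesis, applied to $V\setminus\{i\}$ and to $V\cup M$, gives
$$\frac ea\ge\frac{\Phi(v)-\Phi(v-a)}a-z_i,\qquad\frac em\ge z_i-\eta-\frac{\Phi(v+m)-\Phi(v)}m.$$
Adding and using (2), we get $e\ge abm\ge bm$. Thus $Z'(V)\le\Phi(v)$.

For $\Phi(v)=cv(\kappa-v)$, the left side of (2) equals $c(a+m)$. Since $a+m\ge2$, condition (2) holds when $c\ge b+\eta/2$. Moves also preserve $Z(\mathcal N)$. Finally, applying (3) to $\{i\}$ and to its complement gives $|z_i|\le c(\kappa-\mu_i)$. ∎

### A.4. Proof of Lemma 4

**Step 1: each slot is a move.** Write $\kappa=\kappa(w)$, $\rho=\rho^w$ and $r_{\min}=\min_ir_i^w$. Let $\mu_i=r_i^w/r_{\min}$ and $p_{jk}=d_{jk}^w/w_j$, so that $\sum_kp_{jk}=1$. Define
$$\gamma_i=\frac{G_i}{w_i},\qquad x_i=\frac{R_i}{r_i^w},\qquad z_i=x_i-\sum_j\frac{d_{ji}^w}{r_i^w}\,\gamma_j,$$
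and write $Z_s$ for the set function associated with $z(s)$.

The total received equals the total given, so $Z_s(\mathcal N)=0$. The term subtracted from $x_i$ is a convex combination of the $\gamma_j$, so (4) gives
$$|x_i-z_i-\theta|\le\Delta. \tag{5}$$
Since $x_i\ge0$ and $Z_s(V)=-Z_s(\mathcal N\setminus V)$, it follows that
$$z_i(s)\ge-\theta(s)-\Delta,\qquad Z_s(V)\le\kappa(\theta(s)+\Delta). \tag{6}$$

Let $u_{ji}$ be the amount that $j$ gives to $i$ in slot $s+1$. Then $z(s+1)$ arises from $z(s)$ by the transfers $f_{ki}=\sum_jp_{jk}u_{ji}/r_{\min}$. They satisfy
$$\sum_if_{ki}\le\mu_k\max_j\big(\gamma_j(s+1)-\gamma_j(s)\big), \tag{7}$$
so we may take $b=3\Delta$.

If $f_{ki}>0$, some node $j$ with $d_{jk}^w>0$ gives to $i$. Lemma 1 yields $\rho_k=1/\rho_j\le\rho_i$, and the choice of recipient yields $\sigma_i(s)\le\sigma_k(s)$. When $\theta(s)>\Delta$, all $\gamma_l(s)$ are positive and $\sigma_l=\rho_lx_l/\gamma_l$. In that case, at time $s$,
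$$x_i/\gamma_i\le x_k/\gamma_k. \tag{8}$$

**Step 2: an upper bound.** Put $Y=48\kappa\Delta$ and
$$h(s)=\min\left\{2\kappa,\frac{\theta(s)+2\Delta}{16\Delta}\right\},\qquad\Phi_h(v)=Y\int_0^v(1-y/h)^+\,dy.$$
The function $\Phi_h(v)$ is concave in $v$, and nondecreasing in both $v$ and $h$. We claim that
$$Z_s(V)\le\Phi_{h(s)}(\mu(V))\quad\text{for all }V\text{ and all }t_0\le s\le t. \tag{9}$$
Applied to singletons, (9) gives $z_k(s)\le Y$.

Fix $s$ and $V\neq\emptyset$, and write $h=h(s)$, $\theta=\theta(s)$, $v=\mu(V)$. If $v>h/2$, then $h<2\kappa$ and
$$\Phi_h(v)\ge\Phi_h(h/2)=3Yh/8\ge\kappa(\theta+2\Delta).$$
By (6), this bounds both $Z_s(V)$ and $Z_{s+1}(V)$. Since $h(t_0)\le3/16$, this also proves (9) at $t_0$.

Now assume (9) at time $s$, and let $1\le v\le h/2$. Then $h\ge2$ and $\theta-\Delta\ge(16h-3)\Delta\ge8h\Delta$. By (5), $x_k\le\theta+\Delta+Y\le\theta-\Delta+2Y$. Whenever $f_{ki}>0$, inequalities (4), (5) and (8) therefore give
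$$z_i-z_k\le2\Delta+\frac{2\Delta x_k}{\theta-\Delta}\le4\Delta+\frac Y{2h}=:\eta. \tag{10}$$

To check (2), let $m'=\min\{m,h/2\}$. By concavity, the slope of $\Phi_h$ over $[v,v+m]$ is at most its slope over $[v,v+m']$. Since $\Phi_h$ is quadratic on $[0,h]$, the left side of (2) is at least $Y(a+m')/(2h)$.

We have $a+m'\ge2$. We also have $a+m'\ge(a+m)h/(2\kappa)$, because $h\le2\kappa$ and $m\le\kappa$. Averaging these two bounds shows that the left side of (2) is at least
$$\frac Y{2h}+6\Delta(a+m)\ge\eta+3\Delta(a+m).$$
Lemma 3 gives $Z_{s+1}(V)\le\Phi_h(v)$. As $h(s+1)\ge h$, this proves (9).

**Step 3: a two-sided bound.** Let $s_1$ be the first time with $h(s_1)=2\kappa$, or $s_1=t$ if there is none. The bound on the increments of $\theta$ gives $\theta(s_1)+\Delta\le32\kappa\Delta$. By (6) and (9), $|z_i(s_1)|\le Y$ for all $i$. Hence
$$Z_{s_1}(V)\le Y\min\{v,\kappa-v\}\le96\Delta\,v(\kappa-v),$$
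which is (3) with $c=96\Delta$.

By (10) with $h=2\kappa$, each later slot is a $(3\Delta,16\Delta)$-move. Lemma 3 gives $|z_i(t)|\le96\Delta(\kappa-1)$, and (5) completes the proof. ∎

### A.5. Proof of Lemma 5

We omit the index $i$. Say that $n$ lies in block $k\ge0$ if $2^{k-1}<n\le2^k$, and put $e_k=|A(2^k)-D|$.

(a) For $n$ in block $k\ge1$,
$$|A(n)-D|\le\max\{|S(n)/n-D|,\ e_{k-1}-1/k\}. \tag{11}$$
This is clear if $A(n)=S(n)/n$. Otherwise, by symmetry, suppose that $A(n)=A(2^{k-1})+1/k<S(n)/n$. The first bound applies if $A(n)\ge D$, and the second if $A(n)<D$. Since $\sum1/k$ diverges, (11) gives $e_k\to0$, and then $A(n)\to D$.

(b) The case $m=0$ is trivial. Let $m$ and $n$ lie in blocks $l\le k$, and put $u=k-l+1$. For $\max\{l,1\}\le j\le k$ we have $k\le j(k-j+1)\le ju$. Hence
$$|A(m)-A(n)|\le2\sum_{j=\max\{l,1\}}^k\frac1j\le\frac{2u^2}k.$$
Also $m\le2^{2-u}n$, and $u^22^{-u}\le9/8$ for integers $u\ge1$. So $m|A(m)-A(n)|\le9n/k\le9n/\log_2n$.

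(c) In all sufficiently late blocks $k$ we have $|S(n)/n-D|\le1/(4k)$. By (11) and the divergence of $\sum1/k$, one of these blocks has $e_k\le1/(4k)$. For $n$ in the next block,
$$|S(n)/n-A(2^k)|\le1/(2k)\le1/(k+1).$$
Thus $A(n)=S(n)/n$ there, and $e_{k+1}\le1/(4(k+1))$. The claim follows by induction. ∎

### A.6. Proof of Theorem 1

Let the history end at $t_0$. Increasing $t_0$ by one, we may assume that compliant nodes have reported their true counters. Write $n_i(t)\le t$ for the counter after slot $t$.

We first record facts that hold whatever the other nodes do. Step 1 of Algorithm 1 and the monotonicity of the counters give
$$|n_i(t)-n_j(t)|\le\max\{2,t_0\}\quad\text{for adjacent compliant }i,j. \tag{12}$$
Step 2 preserves $G_i\le S_i$. It also gives, for compliant $i$ and a constant $c_0$ depending on the history,
$$P_i(n_i(t))-c_0\le G_i(t)\le c_0+\max_{m\le n_i(t)}P_i(m). \tag{13}$$
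By Lemma 5(a), this implies
$$G_i(t)=D_in_i(t)+o(t). \tag{14}$$

**Part 1.** Let $\underline n(t)$ and $\bar n(t)$ be the smallest and largest counters. Their difference is bounded, by (12) and connectivity.

Fix $\delta\in(0,1)$. By (A) and Lemma 5(a), for all large $t$ we have $P_i(n)\le S_i(t)$ for every $i$ and every $n\le(1-\delta)t$. So in every late slot in which no node is suspended,
$$\underline n(t)\ge\min\{\underline n(t-1)+2,\ \lfloor(1-\delta)t\rfloor\}. \tag{15}$$
Each late season begins with such a slot. Therefore $\underline n(t)\to\infty$.

We next show that only finitely many audits fail. Fix a large $t$, write $\bar n=\bar n(t)$, and put
$$w_i=A_i(\bar n),\qquad\theta(s)=\underline n(s)\quad(t_0\le s\le t).$$
As $t\to\infty$ we have $w\to D$. The increments of $\theta$ lie in $[0,2]$. By (12), (13) and Lemma 5(b), the hypotheses of Lemma 4 hold with $\Delta=O(\bar n/\log\bar n)$.

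For any neighbor $j$ of $i$, Lemma 1 gives $r_i^w\ge w_iw_j/r_j^w\ge w_iw_j/\sum_kw_k$. So $\kappa(w)$ stays bounded as $t\to\infty$. Lemma 4 and (4) now yield
$$\sigma_i(t)=\rho_i^w\big(1+O(1/\log\bar n)\big).$$
By Lemma 1, $\sigma_i(t)\sigma_j(t)\ge1-O(1/\log\bar n)$ on every link. Since $\epsilon(n_i(t))\ge1/\sqrt{\log_2(\bar n+2)}$, test (1) holds for all large $t$.

Consequently no node is suspended from some season on, and (15) holds in all late slots. The second term in (15) grows by at most one per slot, so eventually $\underline n(t)\ge\lfloor(1-\delta)t\rfloor$. As $\delta$ was arbitrary, $n_i(t)/t\to1$. By (14), $G_i(t)/t\to D_i$.

Apply Lemma 4 once more, now with $w=D$, $\theta(s)=s$ and $\Delta=o(t)$. It gives $R(t)/t\to r^*$, and hence $\sigma(t)\to\rho^*$.

**Part 2.** Fix a deviation of $\mathcal C$. For each season $k$ that begins after $t_0$, let $\mathcal T_k$ consist of $k!$ and the slots of that season in which a compliant node becomes suspended. A node becomes suspended at most once per season, so $|\mathcal T_k|\le N+1$. Put $\lambda_k=2+\log k$ and
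$$\mathcal X=\bigcup_k\ \bigcup_{s\in\mathcal T_k}\{t:s\le t\le\lambda_ks\}.$$
Each of these intervals contributes at most $1+\log\lambda_k$ to $\sum1/t$. If $T$ lies in season $K$, then
$$\sum_{t\in\mathcal X,\,t\le T}\frac1t=O(K\log\log K)=o(\log K!)=o(\log T).$$
So $\mathcal X$ has logarithmic density zero.

Let $t\notin\mathcal X$ lie in a late season $k$. Then $t>2\cdot k!$, so the slot is audited. A compliant node $i$ either passes (1) at time $t$, or became suspended in a slot $s\le t$ of this season. In the second case $n_i(t)\le s<t/\lambda_k$.

Now let $R(t)/t\to r$ along a sequence of slots outside $\mathcal X$, with $r_i\ge r_i^*$ on $\mathcal C$. The time-averaged transfers are bounded by (A). Pass to a subsequence along which they converge to a flow $d$, and along which $n_i(t)/t\to\tau_i$ for every compliant $i$.

Condition (a) of Lemma 2 follows from (12) and (14). Condition (c) follows from feasibility and the assumption on $r$. For condition (b), let $i$ be compliant and $j\in\mathcal N_i$.

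- If $\tau_i=0$, then $g_i=0$, so $r_ir_j\ge g_ig_j$.
- If $\tau_i>0$, then $n_i(t)<t/\lambda_k$ fails at all late slots of the subsequence. So (1) holds at these slots, and $\epsilon(n_i(t))\to0$. Dividing (1) by $t^2$ gives $r_ir_j\ge g_ig_j$.

Lemma 2 yields $r\le r^*$.

Finally, suppose that every $i\in\mathcal C$ has payoff at least $r_i^*$. The complement of $\mathcal X$ is infinite, so $R(t)/t$ has a limit point $r$ along it. This point dominates the payoff vector, and therefore satisfies $r\le r^*$ by what we just proved. Every member thus has payoff exactly $r_i^*$. By part 1, this is its payoff when all nodes comply.

**Part 3.** By Lemma 5(c), for large $t$ we have $P_i(t)=S_i(t)$ and $P_i(n)\le S_i(t)$ for all $n\le t$. Hence (15) holds with $\delta=0$, and eventually $n_i(t)=t$ for all $i$. Step 2 and feasibility then give $G_i(t)=S_i(t)$ for all large $t$. From then on, each node gives exactly $D_i(t)$ to neighbors with the smallest ratio. ∎

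### A.7. Proof of Theorem 2

For $\bar\pi$, apply Lemma 4 with $t_0=0$, $w=D$, $\theta(s)=s$ and $\Delta=1+\Delta(t)$.

For $\pi^*$, use the variables of Step 1 in Section A.4, with $w=D$, $\theta(s)=s$ and $\Delta=\Delta(t)$. Inequalities (5) and (7) remain valid, and each $\gamma_j$ grows by at most $1+2\Delta$ per slot.

If $f_{ki}>0$, then $\rho_k^*\le\rho_i^*$ as before, while the policy gives $\rho_i^*x_i\le\rho_k^*x_k$. Thus $x_i\le x_k$, and $z_i\le z_k+2\Delta$ by (5). Each slot is therefore a $(1+2\Delta,2\Delta)$-move. Since $z(0)=0$, Lemma 3 with $c=1+3\Delta$ gives
$$|x_i(t)-t|\le(\kappa-1)(1+3\Delta)+\Delta\le\kappa(1+3\Delta).$$

For the lower bound, take the complete graph. Let every node generate $m$ units in slots $m,2m,\dots$ and nothing otherwise. Then $D_i=r_i^*=1$, $\kappa=N$ and $\sup_t\Delta(t)=m-1$. Resolve ties in favor of the smallest index.

In each generating slot, the first node $i$ of minimum ratio receives $(N-1)m$. So $R_i(t)-t$ jumps by $(N-1)m-1\ge Nm/3$. Its absolute value is at least $Nm/6$ either just before or just after that slot. ∎

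### A.8. Proof of Theorem 3

The equilibria below are verified by the last statement of Lemma 2. For the true endowments, use the exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$.

(a) Let node 2 give $1/2$ to each of nodes 3 and 4 in every slot. All nodes have $G_i(t)=t$, so both policies compare the totals $R_j$. Node 2 receives at least $1$ per slot, from node 1. Node 3 receives at most $3/2$, and only $1/2$ when $R_3>R_2$. Hence $R_3\le R_2+1/2$ at all times, and likewise $R_4\le R_2+1/2$. Since $R_2+R_3+R_4=4t$, we get $R_2(t)\ge(4t-1)/3$.

(b) Consider two runs in which all nodes comply.

Run I has constant generation $(1,\frac14,1,1)$. By efficiency, all resource is given away in the long run. So node 1 gives to node 2 at rate $1$.

Run II has constant generation $(\frac14,\frac34,1,1)$. The symmetric flow with value $\frac14$ on links $12,23,24$ and $\frac34$ on link $34$ is an equilibrium. So node 2 receives at rate $\frac34$, of which at least $\frac12$ comes from nodes 3 and 4.

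In the true network, let node 2 reproduce its transfers and messages from Run I toward node 1, and those from Run II toward nodes 3 and 4. This costs at most $t/4+3t/4$ by time $t$, so it is feasible. By induction on the slot, node 1 acts as in Run I and nodes 3 and 4 act as in Run II. Node 2 obtains at least $3/2$.

(c) For constant generation $(1,1,1,\frac12)$, the flow
$$d_{12}=1,\quad d_{21}=\tfrac34,\quad d_{23}=\tfrac14,\quad d_{32}=\tfrac13,\quad d_{34}=\tfrac23,\quad d_{43}=\tfrac12$$
is an equilibrium, with received vector $(\frac34,\frac43,\frac34,\frac23)$.

In the first deviation, the coalition reproduces the compliant run for these endowments, and node 4 gives an additional $\frac12$ per slot to node 3. The totals of node 2 are unaffected, so node 1 observes no difference. The members obtain $(\frac43,\frac54,\frac23)$.

In the second deviation, nodes 2 and 3 give everything to node 4, which returns $\frac25$ and $\frac35$ to them. The members obtain at least $(\frac25,\frac35,2)$.

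Choosing these deviations with probabilities $\frac23$ and $\frac13$ gives expected payoffs of at least $(\frac{46}{45},\frac{31}{30},\frac{10}9)$.

(d) After any slot $T$, the members can follow the policy as though their generation had dropped to $\frac12$ per slot. For endowments $(1,\frac12,\frac12,\frac12)$, the exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$ form an equilibrium. By hypothesis, $R(t)/t$ then approaches $(\frac12,1,\frac12,\frac12)$.

In a much later slot $T'$, each member holds at least $(T'-T)/2$ unused units. It passes this amount to the next member around the triangle. For $T'$ large enough, $R(T')/T'$ is as close as desired to $(\frac12,\frac32,1,1)$. Repeating the construction from $T'$ with increasing accuracy proves the claim. ∎
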